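\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\title{Multiple Singular Fibers in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reyes Bastidas determined which tame combinatorial singular fibers occur in fibered surfaces with connected fibers. We extend this criterion to multiples of tame fibers by any integer, including powers of the characteristic $p$. The answer is no longer numerical: it depends on the \'etale $p$-covers and the ordinarity of an associated nodal curve. In the non-ordinary cases the existence statement requires long inner chains, and we show that this requirement cannot be dropped. For long inner chains and reduced fiber of positive genus, we remove the tameness hypothesis altogether.
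\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Winters proved in \cite{Win} that in characteristic zero every numerically admissible configuration of curves is a fiber of some fibration, whose general fiber may be disconnected. Dokchitser classified these configurations in \cite{Dok}, and asked which of them occur with connected general fiber. Reyes Bastidas answered this question in \cite{RB} for tame fibers. In characteristic $p$ his hypothesis excludes every fiber whose multiplicities are all divisible by $p$. Such fibers have been studied extensively in genus one \cite{Ray,KU,LLR}. In any genus, the greatest common divisor of the multiplicities of a tree of rational curves must be a power of $p$ \cite[Corollary 7.4]{LLR}. The existence problem in positive characteristic and genus at least two is recorded as open in \cite{MM}.

In this paper we extend the criterion of \cite{RB} to these multiple fibers. It turns out that not every power of $p$ is allowed. For example, if $F_0$ is the fiber attached to the Klein quartic with an automorphism of order $7$, and $p=11$, then $p^rF_0$ occurs exactly when $r=0$, $r=3$ or $r\geq 6$.

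We work over an algebraically closed field $K$ of characteristic $p>0$. A \emph{combinatorial singular fiber} is a sum $F=\sum m_i\Gamma_i$, where $\Gamma=\bigcup\Gamma_i$ is a connected projective nodal curve and each $m_i\geq1$ divides $\sum_{j\neq i}m_j\#(\Gamma_i\cap\Gamma_j)$. Its \emph{weight} is $w=\gcd(\{m_i\})$, and $g(\Gamma)$ is the arithmetic genus of $\Gamma$. A component is \emph{principal} if its normalization has positive genus or has at least three points above nodes. The other components form \emph{outer chains}, attached at one end to a principal component, and possibly empty \emph{inner chains}, attached at both ends. We call $F$ \emph{tame} if its principal components have multiplicities prime to $p$. As in \cite{RB}, we assume that $F$ has negative Euler characteristic. After blowing down, we may and do assume that its chains contain no $(-1)$-curves.

We say that $F$ \emph{occurs with $d$ components} if it is a fiber of a proper morphism from a smooth surface to a smooth curve, whose geometric generic fiber is smooth with $d$ connected components. When $d=1$ we say that $F$ \emph{occurs}.

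\begin{theorem}[{\cite[Theorem 1.3]{RB}}]\label{tame}
A tame fiber $F$ occurs with $d$ components if and only if $w=d$, or $g(\Gamma)\geq1$ and $d\mid w$.
\end{theorem}

In \cite{RB} the number $d$ is $h^0(\O)$ of the special fiber, which for tame fibers is shown there to be the number of components of the general one.

Our extension needs two more notions. First, suppose that $g(\Gamma)=0$ and that $F_0=F/w=\sum n_i\Gamma_i$ is tame. Let $N$ be the least common multiple of the $n_i$ over the principal components. On such a component choose a coordinate $x$ which is finite at the nodes $x_{ij}=\Gamma_i\cap\Gamma_j$, and let $C_i$ be the smooth projective, possibly disconnected curve
\[z^{n_i}=\prod_j(x-x_{ij})^{n_j},\]
on which $\zeta\in\mu_N$ acts by $z\mapsto\zeta^{N/n_i}z$. Over the two ends of an inner chain lie two orbits of the same size, which we identify equivariantly. We obtain a nodal curve $C$ with an action of $\mu_N=\langle f\rangle$, well defined up to isomorphism because $\Gamma$ is a tree. It is \emph{ordinary} if the Frobenius $\Fr$ is bijective on $H^1(C,\O_C)$, that is, if all the $C_i$ are ordinary.

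Second, let a principal component of multiplicity $m$ meet a branch whose multiplicity is congruent to $q$ modulo $m$, with $0<q\leq m$. The corresponding \emph{arm} is the chain given by the Hirzebruch--Jung continued fraction of $m/q$. Its multiplicities go down from $q$ to $e=\gcd(m,q)$. An inner chain with sufficiently many components consists of the arms of its two ends, joined through some number $j$ of curves of multiplicity $e$ \cite[Theorem B]{Dok}. A statement holds \emph{for long inner chains} if it holds once all these $j$ exceed a bound depending only on the remaining data of $F$. This is no condition if there are no inner chains. The pair $(C,f)$ does not depend on the numbers $j$.

\begin{theorem}\label{main}
Let $F$ be a combinatorial singular fiber of weight $w$ such that $F/w$ is tame. Consider the following statements.
\begin{enumerate}
\item $F$ occurs with $d$ components.
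\item $d$ divides $w$, and at least one of the following holds:
\begin{enumerate}
\item $w=d$;
\item $g(\Gamma)\geq1$;
\item $g(\Gamma)=0$, $w/d$ is a power of $p$, and $C$ has a connected \'etale Galois cover of degree $w/d$ to which $f$ lifts;
\item $g(\Gamma)=0$, $w/d$ is a power of $p$, and $C$ is not ordinary.
\end{enumerate}
\end{enumerate}
Then $(1)$ implies $(2)$, and $(2)$ implies $(1)$ for long inner chains. The condition on the chains is not needed if $p\nmid w/d$, if $H^1(\Gamma,\Z/p)\neq0$, or if \textup{(c)} holds. In particular it is not needed when $g(\Gamma)=0$ and $C$ is ordinary.
\end{theorem}

Theorem \ref{tame} is the case $p\nmid w$. Every reduction family in the sense of \cite{Dok} has members with long inner chains, so Theorem \ref{main} determines which multiples of tame families occur. Example \ref{short} shows that the condition on the chains cannot be removed, and Example \ref{harmonic} shows that no criterion in terms of the dual graph alone is possible. Without any tameness assumption we prove the following.

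\begin{theorem}\label{wild}
Let $F$ be any combinatorial singular fiber, of weight $w$.
\begin{enumerate}
\item If $g(\Gamma)\geq1$ or $w=1$, then $F$ occurs for long inner chains.
\item Let $g(\Gamma)=0$ and $w=1$, and let $\Fr\colon H_\lambda\to H_{p\lambda}$, for $\lambda\in\Q$, be the maps of Definition \ref{graded}. Assume they are injective, and let $\rho\geq1$ be minimal such that $H_\lambda\neq0$ for some $\lambda$ with $(p^\rho-1)\lambda\in\Z$. Then $nF$ does not occur for $1<n<p^\rho$. If $F$ occurs, so does $p^\rho F$.
\end{enumerate}
\end{theorem}

These results fall short of a criterion for all fibers in two ways. We do not determine how long the chains must be. For trees of rational curves with $p\mid w$ and $F/w$ not tame, we have only Theorem \ref{wild}(2) and case $(\beta)$ of Proposition \ref{long}.

Section \ref{sec:glue} sets up a version of formal patching \cite{HS} in which the glueing maps need not respect the base. In Section \ref{sec:twist} we use it to multiply a fiber by the degree of an \'etale $p$-cover of the generic fiber. This generalizes Raynaud's construction of wild elliptic fibers as quotients \cite{Ray}. Section \ref{sec:obs} adapts Ueda's obstruction class \cite{Ued}, and the holonomy of a compact leaf of a foliation, to characteristic $p$; see \cite{Tot} for related work on moving multiples of a curve. Section \ref{sec:long} treats long chains, and Section \ref{sec:end} contains the proofs of the main theorems and the examples.

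\section{Glueing Formal Surfaces}\label{sec:glue}

\begin{definition}
A \emph{model} of $F$ is a regular projective flat $K[[t]]$-scheme $X$ with special fiber $F$. Its \emph{Stein degree} is the rank over $K[[t]]$ of the discrete valuation ring $H^0(X,\O_X)$; it divides $w$. We call $X$ \emph{simple} if this degree is one. A \emph{cover} of $X$ with finite group $G$ is the normalization of $X$ in an \'etale $G$-torsor over the generic fiber.
\end{definition}

Covers are finite and locally free, since $X$ is a regular surface. If $X$ is simple then $t$ is not a $p$-th power, so $dt\neq0$.

Choose a finite set $S\subseteq\Gamma$ which contains the nodes and meets every component, and put $U=\Gamma\setminus S$. The \emph{patches} of $X$ are the ring $A_U$ of formal functions along $U$ and the complete local rings $A_P$, for $P\in S$. For a branch $b$ of $\Gamma$ at $P$, let $A_b\cong K((x))[[y]]$ be the completed localization of $A_P$ at the corresponding prime. It receives maps from $A_U$ and from $A_P$.

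\begin{lemma}\label{patch}
Conversely, let $A_U$ and $A_P$ be regular two-dimensional $K$-algebras, complete along invertible ideals with quotients $\O(U)$ and $\widehat\O_{\Gamma,P}$. Suppose given $K$-algebra maps $A_U\to A_b$ lifting the natural maps $\O(U)\to K((x))$, under which the ideal of $U$ generates the maximal ideal. Let $t_U$ and $t_P$ be equations for $F$ which agree in each $A_b$. Then these are the patches of a model of $F$. Covers of the patches which are identified over the $A_b$ glue to a cover of this model.
\end{lemma}

\begin{proof}
For $V\subseteq\Gamma$ open, let $\O(V)$ be the kernel of the difference map
\[A_{U\cap V}\times\prod_{P\in V}A_P\longrightarrow\prod_{b}A_b,\]
where $b$ runs over the branches at points of $S\cap V$. Filter by powers of the given ideals. Their conormal modules glue to a line bundle $\mathcal N$ on $\Gamma$, and the $n$-th graded piece of this complex computes $H^*(V,\mathcal N^n)$. For affine $V$ there is no $H^1$, so $\O$ is a complete filtered sheaf with associated graded $\bigoplus\mathcal N^n$. It is therefore the structure sheaf of a regular formal surface with the given patches. The same argument glues finite locally free algebras. An ample line bundle on $\Gamma$ lifts, as $\Gamma$ is a curve, and Grothendieck's existence theorem finishes the proof.
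\end{proof}

To \emph{re-glue} a model is to compose the maps $A_P\to A_b$ with automorphisms $\varphi_b$ of $A_b$. We will use automorphisms which are \emph{small}, meaning congruent to the identity modulo a high power of $y$.

\begin{lemma}\label{inverse}
Let $u,v\in K((x))((y))$ satisfy $du\wedge dv\neq0$. If $(u',v')$ is $y$-adically close enough to $(u,v)$, there is a unique small automorphism of $K((x))[[y]]$ taking $(u,v)$ to $(u',v')$. It tends to the identity as $(u',v')$ tends to $(u,v)$.
\end{lemma}

\begin{proof}
Since $x,y$ is a $p$-basis, the $K$-automorphisms congruent to the identity modulo $y^2$ are the substitutions $(x,y)\mapsto(x+\alpha,y+\beta)$ with $y^2\mid\alpha,\beta$. The image of $(u,v)$ is given by convergent Taylor series in $(\alpha,\beta)$ with invertible linear part. Apply the inverse function theorem over the complete field $K((x))((y))$.
\end{proof}

\begin{lemma}\label{perturb}
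Let $X$ be a model of $F$ with $dt\neq0$, and let $t_P'\in A_P$ be congruent to $t$ modulo a sufficiently high power of $t$. Then a small re-glueing gives a model $X'$ of $F$ whose parameter is $t$ on $A_U$ and $t'_P$ on $A_P$. Its Stein degree is at most that of $X$, and a cover of $X$ fixed in advance re-glues to a cover of $X'$.
\end{lemma}

\begin{proof}
By excellence $dt\neq0$ in the fraction field of $A_b$, so $dt\wedge dv\neq0$ for some $v\in\{x,y\}$. Lemma \ref{inverse} gives $\varphi_b$ with $\varphi_b(t_P')=t$. Over $A_b$ a cover is a product of rings of the form $K((x'))[[y']]$, in which $dx\wedge dy\neq0$ by separability. By the same lemma, $\varphi_b$ extends uniquely, hence equivariantly, to a small automorphism of this product. Finally, the divisors $nF$ in $X$ and in $X'$ are isomorphic schemes for an $n$ as large as we like. The Stein degrees $\delta$ and $\delta'$ then satisfy
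\begin{equation}\label{stein}
n\delta'\leq h^0(\O_{nF})\leq n\delta+\operatorname{length}H^1(X,\O_X)_{\mathrm{tors}},
\end{equation}
so $\delta'\leq\delta$.
\end{proof}

\begin{proposition}\label{algebraize}
$F$ occurs with $d$ components if and only if $d\mid w$ and $F/d$ has a simple model.
\end{proposition}

\begin{proof}
If $F$ occurs with $d$ components, the Stein factorization has degree $d$. It is totally ramified under $F$ because $\Gamma$ is connected. Completing it gives a simple model of $F/d$.

Conversely, let $X$ be such a model. As $t$ is not a $p$-th power, the generic fiber has finitely many non-smooth points. Include their specializations in $S$. For $A_P=K[[x,y]]$, the non-smooth points specializing to $P$ are the common prime factors of $t_x$ and $t_y$ which do not divide $t$. Put $t'_P=t+t^{pM}(ax+by)$ with $M$ large and $a,b\in K$. Its partial derivatives are $t_x+at^{pM}$ and $t_y+bt^{pM}$. Choose $a$ so that the first is non-zero. Each of its prime factors not dividing $t$ divides the second for at most one $b$. For general $b$, Lemma \ref{perturb} thus gives a simple model with smooth generic fiber.

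Over $K[[t_1]]$, where $t_1=t^d+t^{d+1}$, this is a model of $F$ whose generic fiber is smooth with $d$ geometric components. It defines a point of a Hilbert scheme, which by Artin approximation \cite{Art} can be approximated by points over the henselization of $K[t_1]$ at the origin. The special fiber and the regularity along it are determined modulo $t_1^2$, and the condition on the generic fiber is open. A close approximation therefore spreads out to the required fibration.
\end{proof}

\section{Multiplying a Fiber by a Power of \texorpdfstring{$p$}{p}}\label{sec:twist}

\begin{theorem}\label{twist}
Let $X$ be a simple model of $F$, and let $Z\to X$ be a connected cover with group $G$. Let $Q\subseteq G$ be the kernel of the action on $H^0(Z,\O_Z)=K[[\sigma]]$. If $Q$ is a $p$-group, then $|Q|\cdot F$ has a simple model.
\end{theorem}

Here $F$ need not be tame, and $Z\to X$ may be wildly ramified along $\Gamma$. We will perturb $\sigma$ so that $G$ acts faithfully on $K[[\sigma]]$. The norm congruence in the next lemma is the one behind the field of norms \cite{Wint}.

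\begin{lemma}\label{faithful}
Let a finite group $G$ act on the $K$-algebra $K[[\sigma]]$ with kernel a $p$-group $Q$. For every $M$ there is a faithful action which agrees with the given one modulo $\sigma^M$.
\end{lemma}

\begin{proof}
By induction along a chief series, we may assume that $Q$ is an irreducible $\F_p[G/Q]$-module. Put $E=K((\sigma))$ and $E^G=K((t))$. The absolute Galois group of $K((t))$ has cohomological dimension one, so its map to $G/Q$ lifts to $G$. On the absolute Galois group of $E$ the lift is an element of
\[H^1(E,Q)=(Q\otimes_{\F_p}E)/(\Fr-1).\]
Multiplying the lift by a cocycle obtained by corestriction, we can add to this element any trace from $Q\otimes E$. The traces form a non-zero $K((t))$-vector space. Since $dt\neq0$ in $E$, some trace $a$ has a coordinate with non-zero differential, and then the Artin--Schreier conductor of $t^{-pn}a$ tends to infinity with $n$. By irreducibility we obtain a $G$-extension $E'\supseteq E\supseteq K((t))$ such that $E'/E$ has a single ramification break $\beta$, which is as large as we like.

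Let $\pi$ be a uniformizer of $E'$ and $q=|Q|$. We may assume that $\sigma$ is the norm of $\pi$, so $\sigma\equiv\pi^q \bmod \pi^\beta$. Write $g\sigma=\phi_g(\sigma)$ and $(g\pi)^q=\psi_g(\pi^q)$. The series $\psi_g$ define a faithful action, and $\phi_g(\pi^q)\equiv\psi_g(\pi^q)\bmod\pi^\beta$. It suffices to take $\beta\geq qM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $\sigma\mapsto\psi_g(\sigma)$ be an action as in Lemma \ref{faithful}, with $M$ large. Let $B$ be the ring of $Z$ over one of the patches. Since $B[1/\sigma]$ is a Galois algebra, there are an integer $c\geq0$ and $a\in\sigma^{-c}B$, independent of $M$, with $\sum_g g(a)=1$.

We claim that there is $\sigma_B\equiv\sigma\bmod\sigma^{M-c}B$ with $g\sigma_B=\psi_g(\sigma_B)$ for all $g$. This is a fixed point of the action $g*z=\psi_{g^{-1}}(gz)$ on $\sigma B$. Suppose that $e_g=g*z-z$ lies in $\sigma^nB$ for all $g$, as is the case for $z=\sigma$ and $n=M$. We have $g*(z+\e)\equiv g*z+L_g\e$ modulo $(g\e)^2$, where $L_g\colon B\to B$ is $g$-semilinear. Hence $e_{gh}\equiv e_g+L_ge_h\bmod\sigma^{2n}$. For $\e=\sum_hh(a)e_h\in\sigma^{n-c}B$ this gives $L_g\e\equiv\e-e_g\bmod\sigma^{2n-c}$, and so
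\[g*(z+\e)\equiv z+\e\mod\sigma^{2n-2c}.\]
For $M>2c$ the iteration converges, which proves the claim.

In the ring $B_b$ of $Z$ over a branch we now have two such elements $\sigma_U$ and $\sigma_P$, both close to $\sigma$. Choose $v\in A_b$ with $dt\wedge dv\neq0$. Then $d\sigma\wedge dv\neq0$ in every factor of $B_b$. By Lemma \ref{inverse}, there is a unique small automorphism $\varphi_b$ of $B_b$ which fixes $v$ and takes $\sigma_P$ to $\sigma_U$. Its conjugates under $G$ have the same properties, so it commutes with $G$ and preserves $A_b$.

Re-glue $X$ and $Z$ by the $\varphi_b$. The $\sigma_B$ glue to a function $\sigma'$, and $t'=\prod_gg\sigma'$ is invariant. On each patch $t'$ is a unit times $\sigma^{|G|}$, hence a unit times $t^{|Q|}$. Lemma \ref{patch} gives a model $X'$ of $|Q|\cdot F$ with a cover $Z'$. The estimate (\ref{stein}), applied to $Z$ over $K[[\sigma]]$ and $Z'$ over $K[[\sigma']]$, shows that $H^0(Z',\O_{Z'})=K[[\sigma']]$ for large $M$. The action on this ring is faithful, so $H^0(X',\O_{X'})=K[[\sigma']]^G=K[[t']]$.
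\end{proof}

\begin{corollary}\label{etale}
Let $X$ be a simple model of a fiber $F$ of weight prime to $p$. Let $Y$ be the normalization in $t^{1/N}$, with $p\nmid N$, of $X$ or of a normal contraction of $X$. Suppose that the reduced fiber of $Y$ has a connected \'etale Galois cover of degree $p^r$ to which a generator of $\mu_N$ lifts. Then $p^rF$ has a simple model.
\end{corollary}

\begin{proof}
The cover and the lift extend over $Y$, giving an \'etale cover $Y'\to Y$ which is generically Galois over $X$. The degree of $H^0(Y',\O_{Y'})$ over $H^0(Y,\O_Y)=K[[t^{1/N}]]$ is a power of $p$. If it were not one, $p$ would divide the order of $t^{1/N}$ along every divisor over $Y'$. By \'etaleness the same would hold over $Y$, and then $p$ would divide the weight of $F$. So Theorem \ref{twist} applies with $|Q|=p^r$.
\end{proof}

\section{Obstructions to Multiple Fibers}\label{sec:obs}

\begin{lemma}[{\cite[Corollary 7.4]{LLR}}]\label{ppower}
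If $g(\Gamma)=0$ and $F$ has a simple model, then $w$ is a power of $p$.
\end{lemma}

\begin{proof}
If a prime $\ell\neq p$ divides $w$, then $t^{1/\ell}$ defines an \'etale cover of the model. It splits since $\Gamma$ is simply connected, so $t$ is an $\ell$-th power.
\end{proof}

\begin{lemma}\label{tamecover}
Let $F_0$ be tame of weight one with $g(\Gamma)=0$, and let $X$ be a simple model of $wF_0$, where $w=p^r\geq1$. Let $X^{tw}$ be obtained by contracting all chains, and let $Y$ be its normalization in $u=t^{1/N}$. Then the reduced fiber of $Y$ is a Cartier divisor with trivial normal bundle. It is isomorphic to $C$, equivariantly up to an automorphism of $\mu_N$.
\end{lemma}

\begin{proof}
The complete local rings of $X^{tw}$ are toric, with the branches of the fiber as boundary curves \cite[\S2]{LN}. The multiplicities of $F_0$ along a chain are the values of an integral linear form on the corresponding rays, so $t$ is a unit times $z^w$ for a monomial $z$. Units are $N$-th powers and $\gcd(w,N)=1$, so $Y$ is locally the normalization in $z^{1/N}$. This is a disjoint union of $e$ toric germs, where $z$ is the $e$-th power of a primitive monomial. Since $n_i\mid N$, the function $z^{1/N}$ vanishes to order one along the one or two boundary curves over the fiber. Thus the reduced fiber is Cartier and nodal, with one orbit of nodes over each inner chain.

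Along a principal $\Gamma_i\cong\mathbb P^1$, the leading coefficient of $t$ is $\prod_j(x-x_{ij})^{wn_j}$ up to $wn_i$-th powers, as one sees from its divisor. So the curve over $\Gamma_i$ is $C_i$, with the action composed with $\zeta\mapsto\zeta^{1/w}$. This identifies the reduced fiber with $C$.

Finally, $\O_C(wC)$ is trivial because $wC$ is the divisor of $u$. The bundle $\O_C(NC)$ is trivial because it is the pullback of a torsion bundle on a tree of rational curves. Hence $\O_C(C)$ is trivial.
\end{proof}

\begin{theorem}\label{holonomy}
In the situation of Lemma \ref{tamecover}, suppose that $C$ is ordinary. Then $C$ has a connected \'etale Galois cover of degree $w$ to which $f$ lifts.
\end{theorem}

\begin{proof}
Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(C)=\pi_1(Y)$, and let $C'\subseteq Y'$ run over the corresponding finite Galois covers. By the Deuring--Shafarevich formula \cite{Cre}, applied to the normalizations, every $C'$ is ordinary. Thus $H^1(C',\O)=H^1(C',\F_p)\otimes K$, and so $\varinjlim H^1(C',\O)=0$.

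Put $R_n=\varinjlim H^0(Y',\O_{nC'})$. Since the normal bundles are trivial, we have exact sequences
\[0\to K\to R_{n+1}\to R_n\to0,\]
and $R=\varprojlim R_n$ is a power series ring $K[[\sigma]]$. The group $\Pi$ acts on $R$, continuously on each $R_n$, and
\[R^\Pi=\varprojlim H^0(Y,\O_{nC})=H^0(Y,\O_Y)=K[[u]].\]
The element $u$ has order $w$ in $R$, so $K((\sigma))/K((u))$ has degree $w$. By Galois theory the image of $\Pi$ in the automorphism group of $R$ has order $w$. The kernel is therefore an open normal subgroup of index $w$. A lift of $f$ to the tower of the $Y'$ also acts on $R$, so it normalizes this kernel.
\end{proof}

When $F_0$ is not tame there is no such curve $Y$, and we use a fractional filtration in its place. The rounded divisors below also appear in the study of jumps of Jacobians \cite{EHN}.

\begin{definition}\label{graded}
Let $F_0=\sum n_i\Gamma_i$ have weight one, and let $X$ be a model of a multiple of $F_0$. For $\lambda\in\Q$ put
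\[I^\lambda=\O_X(-\lceil\lambda F_0\rceil),\qquad \G^\lambda=I^\lambda/I^{>\lambda},\qquad H_\lambda=H^1(\Gamma,\G^\lambda).\]
Taking $p$-th powers gives maps $\Fr\colon H_\lambda\to H_{p\lambda}$.
\end{definition}

The sheaf $\G^\lambda$ is a line bundle on the union of the $\Gamma_i$ with $\lambda n_i\in\Z$, of degree $-\sum_{j\neq i}(\lceil\lambda n_j\rceil-\lambda n_j)\Gamma_i\cdot\Gamma_j$ on $\Gamma_i$. For $\lambda\notin\Z$ this union is not all of $\Gamma$, so the degree is negative somewhere on each of its connected components, and $H^0(\G^\lambda)=0$. When $g(\Gamma)=0$, line bundles are determined by their degrees, and maps between them by their zeros up to scalars. So the $H_\lambda$, and the injectivity of $\Fr$ on them, depend only on $F_0$.

\begin{proposition}\label{ueda}
Let $X$ be a simple model of $wF_0$ with $w=p^r>1$, and assume that $\O_\Gamma(F_0)$ is trivial. Then there are $\lambda>0$, a non-zero $c\in H_\lambda$ and $1\leq i\leq r$ such that $\Fr^ic=0$ or $(p^i-1)\lambda\in\Z$.
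\end{proposition}

\begin{proof}
As $X$ is simple, $\O_X(F_0)$ is not trivial. So there is a largest $\lambda>0$ such that it is trivial modulo $I^\lambda$. On a finite affine cover choose equations $s_\alpha$ of $F_0$ with $s_\alpha/s_\beta=1+e_{\alpha\beta}$ and $e_{\alpha\beta}\in I^\lambda$. By maximality, the class $c\in H_\lambda$ of $(e_{\alpha\beta})$ is non-zero. The $s_\alpha$ define a section $s$ of $\G^1$, and multiplication by $s$ identifies $\G^\nu$ with $\G^{\nu+1}$. If $n=n'p^i$ with $p\nmid n'$, then
\[s_\alpha^n-s_\beta^n\equiv n's_\beta^ne_{\alpha\beta}^{p^i}\mod I^{>n+p^i\lambda}.\]

For a polynomial $T(z)=\sum_{n\geq w}a_nz^n$ with $a_w\neq0$, let $\kappa$ be the minimum of $n+p^{v_p(n)}\lambda$ over the $n$ with $a_n\neq0$. Write $t=T(s_\alpha)+\e_\alpha$. We may start with $T=a_wz^w$ and $\e_\alpha\in I^{>w}$. Suppose that the $\e_\alpha$ lie in $I^\nu$, not all in $I^{>\nu}$, with $\nu<\kappa$. Then they glue to a non-zero section of $\G^\nu$, which must be $as^\nu$ with $\nu\in\Z$. Adding $az^\nu$ to $T$ increases $\nu$. Since always $\kappa\leq w+w\lambda$, after finitely many steps all the $\e_\alpha$ lie in $I^\kappa$. The cocycle $T(s_\alpha)-T(s_\beta)$ is then a coboundary in $\G^\kappa$, that is,
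\begin{equation}\label{relation}
\sum a_nn's^n\Fr^{v_p(n)}c=0\quad\text{in }H_\kappa,
\end{equation}
where the sum is over the $n$ attaining $\kappa$. These satisfy $v_p(n)\leq r$, since $n\geq w$. If there is only one, a power $\Fr^i$ with $1\leq i\leq r$ kills $c$. Otherwise take two of them, $n_1$ and $n_2$. Their valuations differ, say $i_1<i_2$, and $(p^{i_2-i_1}-1)\lambda=(n_1-n_2)/p^{i_1}$ is an integer.
\end{proof}

\section{Existence of Fibers with Long Inner Chains}\label{sec:long}

A non-ordinary curve may have no \'etale $p$-covers at all. We first deform it to a curve which has the covers needed in Theorem \ref{twist}.

\begin{lemma}\label{deform}
Let $D$ be a non-ordinary smooth projective curve with a generically free action of $\mu_m$, where $p\nmid m$, which is transitive on connected components. Let $\Sigma\subseteq D$ be finite and stable, and let $r\geq1$. Let $\mu_m$ act on $K[[\sigma]]$ by $\sigma\mapsto\zeta\sigma$. Then there are a smooth projective equivariant deformation $\D\to\Spec K[[\sigma]]$ of $D$, formally a product away from one free orbit outside $\Sigma$, and a class $\chi\in H^1(\D_\eta/\mu_m,\Z/p^r)$, with the following properties.
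\begin{enumerate}
\item $\chi$ is trivial on the images of the constant sections through $\Sigma$.
\item Over the completed function field $K(D')((\sigma))$ along a component $D'$ of $D$, the reduction of $\chi$ modulo $p$ is the Artin--Schreier class of $\alpha h+\beta$. Here $\alpha,\beta\in K((\sigma))$, $\alpha$ has a pole, and $h\in K(D')$ is not a $p$-th power.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a free orbit $S$ outside $\Sigma$, and put $U=D\setminus S$. The kernel of $\Fr$ on $H^1(D,\O_D)$ contains an eigenvector of $\mu_m$. Represent it by an eigenvector $c\in\prod_{P\in S}K((x_P))$, and write $c^p=h_U-h_S$, with $h_U\in\O(U)$ and $h_S\in\prod K[[x_P]]$ in the same eigenspace as $c^p$. The form $dh_U=dh_S$ is non-zero on every component. Otherwise $h_U$ and $h_S$ would be $p$-th powers and $c$ would be a coboundary.

Take $n$ large with $\sigma^{-n}c$ invariant. Using Lemma \ref{inverse}, re-glue $D\times\Spec K[[\sigma]]$ by the small automorphisms with
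\[\varphi(\sigma)=\sigma,\qquad\varphi(h_S)=h_S+\sigma^{(p-1)n}c.\]
They are equivariant by uniqueness. On the resulting family $\D$ we have
\[\sigma^{-pn}h_U-\varphi(\sigma^{-pn}h_S)=(\sigma^{-n}c)^p-\sigma^{-n}c.\]
So the Artin--Schreier covers defined by $\sigma^{-pn}h_U$ and $\sigma^{-pn}h_S$ glue equivariantly. They give $\chi_1\in H^1(W,\Z/p)$, where $W=\D_\eta/\mu_m$ is a smooth proper curve over $K((s))$ and $s=\sigma^m$.

Every finite Galois group over $K((s))$ is the semidirect product of a $p$-group and a group of order prime to $p$. Thus after a base change of $p$-power degree, the Galois group acts on $H^1(\overline W,\Z/p^r)$ through a group of order prime to $p$. This module surjects onto $H^1(\overline W,\Z/p)$, because $H^2(\overline W,\Z/p)=0$. So the image of $\chi_1$ has an invariant lift. As the base field has cohomological dimension one, the lift comes from some $\chi\in H^1(W,\Z/p^r)$, which modulo $p$ differs from $\chi_1$ by a constant class. After another base change of $p$-power degree, the restrictions of $\chi$ in (1) are killed by extensions of degree prime to $p$, so they vanish.

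Enlarge the base once more, so that its total degree $q$ is a power of $p$ congruent to $1$ modulo $m$. If $s'=(\sigma')^m$ is the new parameter, then $\sigma$ is $(\sigma')^q$ times a unit of $K[[s']]$. So $K[[\sigma]]\to K[[\sigma']]$ is equivariant, and the pullback of $\D$ has all the stated properties.
\end{proof}

\begin{proposition}\label{long}
Let $F$ have weight $w$ prime to $p$, and assume that $w=1$ or $g(\Gamma)\geq1$. Then $F$ has a simple model for long inner chains. For any given $r$, the same is true of $p^rF$ if there is a principal component $\Gamma_0$ such that either
\begin{itemize}
\item[$(\alpha)$] the normalization of $\Gamma_0$ is not ordinary, or
\item[$(\beta)$] $g(\Gamma)=0$, $p\nmid m_0$, and the curve $C_0$, defined as in the introduction, is not ordinary.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: building blocks.} Let $\Gamma_i$ be principal. Let $P_k$ be the points above nodes on its normalization $\Gamma_i^\nu$, and let $a_k$ be the multiplicity of the other branch at $P_k$. Let $p^{\nu_i}$ be the largest power of $p$ dividing $m_i$ and all the $a_k$. Put $m=m_i/p^{\nu_i}$ and $b_k=a_k/p^{\nu_i}$. Let $\mathcal B=\Gamma_i^\nu\times\Spec K[[s_i]]$, with the constant sections $P_k$. Since $m\mid\sum b_k$, there are a line bundle $\mathcal L$ on $\mathcal B$ and a section $\gamma$ of $\mathcal L^m$ with divisor $\sum b_kP_k$. Normalize $\mathcal B$ in the extension $\gamma y^m=s_i$.

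Away from the $P_k$ the result is regular, with fiber $m\Gamma_i^\nu$. Near $P_k$ write $\gamma=\e x^{b_k}$ with $\e$ a unit. The extension is toric in the coordinates $x$ and $s_i/\e$, and its minimal resolution produces the arm at $P_k$ (if $m\mid b_k$ we blow up once). Call the resulting surface $Y_i$. Its fiber is $\Gamma_i^\nu$ with all its arms, the multiplicities being divided by $p^{\nu_i}$. In particular $ds_i\neq0$. The strict transform $\Delta$ of $x=0$ meets the last curve of the arm transversally. Its function field is obtained by extracting a root of order $\gcd(m,b_k)$ of a uniformizer of $K((s_i))$. This field does not depend on the uniformizer, so $\Delta$ has a parameter $\sigma$ with $s_i=\sigma^{\gcd(m,b_k)}$.

We construct $Y_0$ differently in the two special cases. In case $(\alpha)$, take for $\mathcal B$ the family of Lemma \ref{deform} with trivial group and $\Sigma=\{P_k\}$, after a finite base change over which $\mathcal L$ exists. In case $(\beta)$, the surface constructed above is a resolution of $(C_0\times\Spec K[[s_0^{1/m}]])/\mu_m$. Replace the product by the family of Lemma \ref{deform}, with $\Sigma$ the preimage of the $P_k$. In both cases the description of $Y_0$ is unchanged, and its generic fiber carries a class $\chi$ with coefficients in $\Z/p^r$ which is trivial on the curves $\Delta$. Moreover:
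\begin{itemize}
\item[$(*)$] over the completed function field along $\Gamma_0$, the class $\chi \bmod p$ does not come from $K((s_0))$.
\end{itemize}
It suffices to check this on $\D$. This is clear in case $(\beta)$. In case $(\alpha)$, the extension $\gamma y^m=s_0$ is composed of one of degree prime to $p$ and a purely inseparable one, so it is injective on $H^1(-,\Z/p)$. Now if $\alpha h+\beta$ defined a constant class, then after a finite extension of constants we would have $\alpha h=z^p-z$. Comparing leading coefficients, $h$ would be a $p$-th power. This proves $(*)$.

\emph{Step 2: a common separable parameter.} Let $\theta(z)=z^p+z^M$, with $M$ large and prime to $p$. Consider an end, on $\Gamma_i$, of an inner chain whose arms end with multiplicity $e=e'p^\nu$, where $p\nmid e'$. Let $P$ be the point where the corresponding $\Delta$ meets the fiber of $Y_i$. Write $A_P=K[[\sigma,\xi]]$, where $\xi$ is an equation of $\Delta$, and $\sigma$ is an equation of the reduced fiber extending the parameter of $\Delta$. By Lemma \ref{perturb}, we may replace $s_i$ on $A_P$ by
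\[s_i+\theta^{\circ(\nu-\nu_i)}(\sigma^{e'})-\sigma^{e'p^{\nu-\nu_i}},\]
keeping the cover defined by $\chi$. Do this at all ends of inner chains, and put $t=\theta^{\circ\nu_i}(s_i)$ on $Y_i$. Now $t$ has the multiplicities of $F$, and it restricts on $\Delta$ to $\Theta(\sigma)=\theta^{\circ\nu}(\sigma^{e'})$. The series $\Theta$ has non-zero derivative, and it is the same at the two ends of a chain.

\emph{Step 3: glueing.} Blow up $k$ times at the point where $\Delta$ meets the fiber. This adds $k$ curves of multiplicity $e$ and replaces $\xi$ by $\xi_k=\xi/\sigma^k$. We have $t\equiv\Theta(\sigma)\bmod\sigma^k$. For large $k$, Hensel's lemma gives $t=\Theta(\sigma_1)$, with $\sigma_1$ a unit multiple of $\sigma$ in $K[[\sigma,\xi_k]]$. Since $\chi$ is trivial on $\Delta$, it is given over $A_P[1/\sigma]$ by a Witt vector with coordinates divisible by $\xi$. For large $k$ these lie in the maximal ideal of $K[[\sigma,\xi_k]]$, so the cover splits over this ring.

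For each inner chain, replace the two patches $K[[\sigma_1,\xi_k]]$ at its ends by a single patch $K[[x,y]]$ with $t=\Theta(xy)$. Identify $(\sigma_1,\xi_k)$ with $(xy,x)$ on one branch and with $(xy,y)$ on the other. Lemma \ref{patch} gives a model $X$ of $F$, in which the inner chains have any prescribed sufficiently large lengths. In the special cases, the cover on $Y_0$ glues with the trivial covers of the other patches to a $\Z/p^r$-cover $Z\to X$.

\emph{Step 4: making $X$ simple.} The Stein degree divides $w$, which is prime to $p$. So it suffices that $t$ is not an $\ell$-th power for any prime $\ell\mid w$. If $w=1$ there is nothing to do. If some $\Gamma_i^\nu$ has positive genus, twist $\mathcal L$ in Step 1 by an $m$-torsion bundle of order prime to $p$, so that all the bundles $\mathcal L^{m/\ell}(-\sum(b_k/\ell)P_k)$ are non-trivial on $\Gamma_i^\nu$. Then the leading coefficient $\gamma^{p^{\nu_i}}$ of $t$ along $\Gamma_i$ is not an $\ell$-th power.

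Otherwise one of the nodes created in Step 3 is non-separating. Compose the glueing on one of its branches with $\sigma_1\mapsto\zeta\sigma_1$, where $\zeta^{e'}=1$. This preserves $t$, and multiplies the transition constant of $\O_\Gamma(F/\ell)$ at the node by $\zeta^{\pm e/\ell}$. For each $\ell$, at most one value of $\zeta^{e/\ell}\in\mu_\ell$ makes this bundle trivial. We choose $\zeta$ avoiding all these values.

Finally, in the special cases $(*)$ still holds, since the patch along $\Gamma_0$ was never changed. So the degree $p$ subcover of $Z$ does not come from $K((t))$. Thus $Z$ is connected with $H^0(Z,\O_Z)=K[[t]]$, and Theorem \ref{twist} gives a simple model of $p^rF$.
\end{proof}

\section{Proofs of the Main Theorems and Examples}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{algebraize} we may assume that $d=1$ and work with simple models. The implication $(1)\Rightarrow(2)$ follows from Lemma \ref{ppower} and Theorem \ref{holonomy}.

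Assume (2), and write $F=p^rF_1$ with $F_1$ of weight prime to $p$. Then $F_1$ is tame and has a simple model by Theorem \ref{tame}. This settles the case $r=0$. If $H^1(\Gamma,\Z/p)\neq0$, then $\Gamma$ has a connected \'etale $\Z/p^r$-cover, because $H^2(\Gamma,\Z/p)=0$. So Corollary \ref{etale} applies with $N=1$. If (c) holds, it applies by Lemma \ref{tamecover}. Two cases remain: $g(\Gamma)\geq1$ with $H^1(\Gamma,\Z/p)=0$, and (d). In the first, the dual graph is a tree and some component has positive genus and $p$-rank zero. In the second, some $C_i$ is not ordinary. These fall under cases $(\alpha)$ and $(\beta)$ of Proposition \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
For (1), argue as above, using Proposition \ref{long} in place of Theorem \ref{tame}.

For (2), note first that $\rho$ exists. Indeed, some $H_\lambda$ is non-zero since $\chi(\O_F)<0$, and then so are all the $H_{p^i\lambda}$. The first assertion follows from Lemma \ref{ppower} and Proposition \ref{ueda}. For the second, let $X$ be a simple model of $F$, let $N=p^\rho-1$, and let $Y$ be the normalization of $X$ in $u=t^{1/N}$. Then $\O_Y=\bigoplus_{a=0}^{N-1}u^{-a}I^{a/N}$, so the reduced fiber $Y_0$ has $H^1(Y_0,\O)=\bigoplus H_{a/N}$. This space is non-zero and $\Fr$ is bijective on it. Hence $H^1(Y_0,\F_p)$ is a non-zero $\F_p[\mu_N]$-module. An irreducible submodule has dimension $r$ with $1\leq r\leq\rho$, and $p^rF$ occurs by Corollary \ref{etale}. By the first assertion, $r=\rho$.
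\end{proof}

\begin{example}[The Klein quartic]\label{klein}
Let $F_0$ be a line of multiplicity $7$ with outer chains of multiplicities $(1)$, $(2,1)$ and $(4,1)$. Then $C$ is the Klein quartic. Let $p>2$ be congruent to $2$ or $4$ modulo $7$. The Jacobian of $C$ is isogenous to the cube of an elliptic curve with complex multiplication by $\Q(\sqrt{-7})$, so $C$ is ordinary. By a theorem of Shafarevich, $\Pi$ is then a free pro-$p$ group of rank three (see \cite{Cre}). On its Frattini quotient $V$, the automorphism $f$ has eigenvalues $\zeta,\zeta^2,\zeta^4$ for a primitive seventh root of unity $\zeta$. We claim that $p^rF_0$ occurs if and only if $r=0$, $r=3$ or $r\geq6$.

By Theorem \ref{main} we need the orders of the equivariant quotients of $\Pi$. The first layer of the lower $p$-central series is $V$, and the second has composition factors $V$ and $\Lambda^2V$. These are irreducible over $\F_p$ of dimension three, which excludes $r=1,2,4,5$. The largest quotient of exponent $p$ and class three has layers of dimensions $3,3,8$. Since $1+2+4=7$, the last layer contains the trivial representation twice. This gives $r=6,7,8$, and fiber products over $V$ with $(\Z/p^a)^3$ give all larger $r$.
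\end{example}

\begin{example}[Dependence on moduli]\label{harmonic}
Let $F_0$ be a line of multiplicity $3$ with outer chains $(1)$, $(1)$, $(2,1)$, $(2,1)$, attached at the zeros of linear forms $\ell_1,\ldots,\ell_4$ in $x,y$. Here $C$ has genus two. Let $p\equiv2\bmod3$. Then $f$ has no eigenvalue in $\F_p$ on $H^1(C,\O_C)$, so $pF_0$ occurs if and only if $C$ is not ordinary. Frobenius exchanges the two eigenspaces, each a copy of $H^1(\mathbb P^1,\O(-2))$. Its two entries are the coefficients of $(xy)^{p-1}$ in
\[(\ell_1\ell_2)^{\lfloor p/3\rfloor}(\ell_3\ell_4)^{\lfloor2p/3\rfloor}\qquad\text{and}\qquad(\ell_1\ell_2)^{\lfloor2p/3\rfloor}(\ell_3\ell_4)^{\lfloor p/3\rfloor}.\]
For $p=2$ they are non-zero, since the four points are distinct. So the genus three fiber $2F_0$ never occurs in characteristic $2$, although $4F_0$ always does. For $p=5$, place one pair of points at $0,\infty$ and the other at $a,b$. The coefficient of $x^4y^4$ in $x^3y^3(x-ay)(x-by)$ is $-(a+b)$. So $5F_0$ occurs in characteristic $5$ if and only if the two pairs are harmonic.
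\end{example}

\begin{example}[A short inner chain]\label{short}
In Example \ref{klein}, replace the outer chain $(1)$ by a supersingular elliptic curve $E$ of multiplicity one, meeting the central line $\Gamma_0$ directly. The new fiber $F_0$ is tame and has $g(\Gamma)=1$. By Theorem \ref{main}, $pF_0$ occurs once $E$ and $\Gamma_0$ are separated by a long chain. We show that $pF_0$ itself does not occur.

Suppose that $X$ is a simple model. The Picard group of $\Gamma$ has no $p$-torsion, so Proposition \ref{ueda} applies, and we use the notation of its proof. For $\lambda\notin\Z$, the non-zero $H_\lambda$ are the eigenspaces of $H^1(\O)$ of the Klein quartic. On them $\Fr$ is injective and $(p-1)\lambda\notin\Z$. Hence $\lambda\in\Z$, $c\in H^1(E,\O_E)$ and $\Fr c=0$. By (\ref{relation}), no exponent prime to $p$ attains $\kappa$. So $\kappa=p+p\lambda$, and every exponent other than $p$ contributes only in $I^{\kappa+1}$. Writing $\e_\alpha=s_\alpha^\kappa h_\alpha$ and $e_{\alpha\beta}=s_\beta^\lambda c_{\alpha\beta}$, we get
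\[h_\beta-h_\alpha\equiv a_pc_{\alpha\beta}^p\mod I^1.\]

The $dh_\alpha$ therefore define a regular form on each component of $\Gamma$. It is zero on the rational components. On $E$ it is non-zero, since $c\neq0$, and so it vanishes nowhere. Since $\Gamma_0$ has multiplicity $7\geq2$ in $F_0$, the $dh_\alpha$ also glue to a section $\omega$ of the cotangent bundle of the formal surface restricted to $\Gamma_0$. This section lies in the conormal bundle, which has degree $-\Gamma_0^2=1$. It vanishes at the two points where the rational chains are attached. Thus $\omega=0$, and the form on $E$ vanishes at $E\cap\Gamma_0$. This is a contradiction.
\end{example}

\end{document}
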